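# Scaling limits of one-dimensional random walks on dynamical percolation: the diffusive, critical and anomalous regimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-scale behavior of the random walk on $\mathbb Z$ whose edges switch ON and OFF according to independent stationary renewal processes. A quenched invariance principle holds if and only if the OFF-times have a finite moment of order $3/2$. At this threshold, under a mild condition on the ON-times, the walk is subdiffusive by a slowly varying factor that we compute with its exact constant. The limit is then Brownian in probability but not almost surely. For heavier, regularly varying tails, the walk converges to a self-similar non-Gaussian process that moves in a Poisson field of space-time slits.

## 1. Definitions and main results

The subject of this paper is the continuous-time random walk $X$ on $\mathbb Z$ whose generator at time $t$ is
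$$L_tf(x):=b_t(x)[f(x+1)-f(x)]+b_t(x-1)[f(x-1)-f(x)].$$
Here $b_t(x)\in\{0,1\}$ is the conductance of the edge $(x,x+1)$, which we call edge $x$. The values $1$ and $0$ mean ON and OFF.

**Assumption 1.1.** Under $\mathbb P$, the processes $t\mapsto b_t(x)$ are independent copies of a stationary alternating renewal process. Its OFF- and ON-periods are independent copies of positive random variables $T^{\rm OFF}$ and $T^{\rm ON}$, with $\lambda^{-1}:=ET^{\rm OFF}+ET^{\rm ON}<\infty$.

The finite mean is what is needed for a stationary version to exist. We write $\tau_{t,x}$ for the space-time shifts and $P_b^{s,x}$ for the law of $X$ started from $x$ at time $s$. The *quenched* law is $P_b:=P_b^{0,0}$ and the *annealed* law is $\mathbf P:=\mathbb EP_b$. A *Quenched Invariance Principle* holds if, for some $\sigma\in(0,\infty)$ and $\mathbb P$-a.e. $b$, the process $t\mapsto X_{nt}/\sqrt n$ converges in law under $P_b$ to $\sigma B$. Here $B$ is standard Brownian motion and the topology is that of Skorohod.

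Random walk on dynamical percolation was introduced by Peres, Stauffer and Steif [14]. For general ergodic dynamical conductances, invariance principles were proved by Andres, Chiarini, Deuschel and Slowik [2] and by Biskup and Rodriguez [6] in $d\ge2$. In $d=1$, Deuschel and Slowik [8] and Biskup [4] treated positive conductances.

Biskup and Pan [5] allowed one-dimensional conductances to vanish. For dynamical percolation they need more than four moments of the ON- and OFF-times and more than four negative moments of the ON-times. They also observe that long OFF-periods can block the walk [5, Lemma 4.3], and they ask which moments are critical.

We answer this question for renewal dynamics and find the limits at and beyond the threshold. Let $W:=\inf\{t\ge0\colon b_t(0)=1\}$ and set
$$F(t):=\mathbb P(W>t)=\lambda E(T^{\rm OFF}-t)_+,\qquad m(t):=\mathbb E\sqrt{W\wedge t}=\int_0^t\frac{F(s)}{2\sqrt s}\,ds.$$
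Note that $m(\infty)=\frac23\lambda E(T^{\rm OFF})^{3/2}$.

**Theorem 1.2.** *A Quenched Invariance Principle holds if and only if $E(T^{\rm OFF})^{3/2}<\infty$. If this moment is infinite, then $\mathbf EX_t^2=o(t)$.*

The blocking argument of [5] rests on the condition $\mathbb E\sqrt W=\infty$, so the theorem says that there is no other obstruction. At the threshold we also assume that
$$\sup_uE\big(T^{\rm ON}-u\,\big|\,T^{\rm ON}>u\big)<\infty.\tag{1.1}$$
This holds, for instance, for bounded or exponential ON-times.

**Theorem 1.3.** *Suppose that (1.1) holds and that $m$ is unbounded and slowly varying. Then the quenched law of*
$$t\mapsto\frac{m(n)}{\sqrt n}X_{nt}$$
*converges in $\mathbb P$-probability to the law of $\sqrt{\pi/2}\,B$. For $\mathbb P$-a.e. fixed environment this convergence fails.*

*Conversely, and without (1.1), suppose that $X_{n\cdot}/\gamma_n$ converges to $B$ under $\mathbf P$ for some constants $\gamma_n$. Then $m$ is slowly varying.*

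For heavier tails, long OFF-periods remain visible in the limit. Fix $\alpha\in(0,1/2)$ and let $\Pi$ be a Poisson process of points $(x,u,\ell)\in\mathbb R^2\times(0,\infty)$ with intensity
$$\alpha(1+\alpha)\,\ell^{-2-\alpha}\,dx\,du\,d\ell .$$
Each point represents a *slit* at position $x$ that is present during $(u,u+\ell)$.

**Definition 1.4.** Let $s\in\mathbb R$ and let $\Phi$ be convex. A function $C$ on $[s,\infty)\times\mathbb R$ is *admissible* if $C(s,\cdot)=\Phi$ and $C(t,y)$ is non-decreasing in $t$, convex in $y$ and constant along every slit. Let $\mathsf T_{s,t}\Phi(y)$ be the supremum of $C(t,y)$ over admissible $C$.

The slits that cover a given time interval of length $t$ have spatial intensity $t^{-\alpha}$. The supremum is therefore finite, and it is itself admissible. If only slits longer than $\varepsilon$ are kept, it is computed by successive linear interpolations between the slits present, and $\mathsf T$ is the decreasing limit as $\varepsilon\downarrow0$. In particular, $\mathsf T_{s,t}$ is a measurable function of the part of $\Pi$ between times $s$ and $t$.

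**Theorem 1.5.** *Suppose that $P(T^{\rm OFF}>t)$ is regularly varying with index $-1-\alpha$, where $\alpha\in(0,1/2)$. Then the quenched law of*
$$t\mapsto F(n)X_{nt}$$
*converges in distribution, as a random measure, to a law $P_\Pi$ that depends only on $\Pi$. It is the law of a continuous Markov process $Z$ with $Z_0=0$ and*
$$P_\Pi(Z_t\le y\mid Z_s=x)=-\frac{\partial}{\partial x}\,\mathsf T_{s,t}\big[(\cdot-x)_+\big](y).\tag{1.2}$$
*The measure $P_\Pi$ is not deterministic. Averaged over $\Pi$, the process $Z$ is $\alpha$-self-similar, has stationary increments, obeys $0<EZ_1^2<\infty$ and is not Gaussian.*

When $P(T^{\rm OFF}>t)\sim ct^{-\beta}$ and (1.1) holds, the three theorems cover every possible $\beta$:

| Tail exponent | Order of $X_t$ | Limit |
|---|---|---|
| $\beta>3/2$ | $\sqrt t$ | Brownian motion, almost surely |
| $\beta=3/2$ | $\sqrt t/\log t$ | Brownian motion of variance $\pi/(2\lambda^2c^2)$, in probability |
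| $1<\beta<3/2$ | $t^{\beta-1}$ | a multiple of $Z$, with $\alpha=\beta-1$ |

The process $Z$ is a dynamical counterpart of the limit found by Kawazu and Kesten [9] for static conductances. Their proof uses an explicit scale function and Stone's theorem [16], and no explicit scale function is available here. Theorem 1.3 may be compared with the superdiffusive central limit theorem of Armstrong, Bou-Rabee and Kuusi [3], where an exact constant also emerges from a sum over scales.

Unlike [5], we use the renewal structure throughout. We do not know whether (1.1) can be dropped, and we do not treat $\alpha=0$.

## 2. Main steps and technical claims

### 2.1 Overall picture

The corrector method cannot give the last two theorems, because the effective diffusivity vanishes there. We work instead with the dual random walk of [4], which is a time change of simple random walk, and study its clock.

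Here is the heuristic. When the dual walk returns to an edge after an absence of length $a$, it waits there for about $\int_0^aF$. If the walk is slowed by a factor $R$, then absences longer than $a$ begin at rate $2\sqrt{R/(\pi a)}$ per unit of its own time. Adding the delays scale by scale gives $dR=4\sqrt{R/\pi}\,dm$, that is, $R=\frac4\pi m^2$. Section 3 makes this rigorous.

In the anomalous regime tightness is easy, and the difficulty is uniqueness. Slits of all small lengths are present, and their combined effect might retain a memory of the lattice. Section 4 excludes this by an energy argument.

### 2.2 Main steps

Let $S$ be the walk with generator $\Delta f(x):=f(x+1)+f(x-1)-2f(x)$, started at $0$ and independent of $b$. The *dual walk* is
$$Y_t=S(A_t),\qquad A_t=\int_0^tb_u(Y_u)\,du.$$
It has generator $b_t(x)\Delta$ and is a martingale. Put
$$v(t):=\mathbf EY_t^2=2\,\mathbf EA_t,$$
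which is also its expected number of jumps by time $t$.

Let $\hat Y^{t,y}$ be the same walk started at $y$ in the reversed environment $u\mapsto b_{t-u}$. By Assumption 1.1, the reversed environment has the same law as $b$. The first part of the next lemma is Siegmund's duality [15], and the second is a version of [4, Proposition 5.1].

**Lemma 2.1.** *For $s\le t$,*
$$P_b^{s,x}(X_t\le y)=P_b(\hat Y^{t,y}_{t-s}\ge x).\tag{2.1}$$
*In particular, $\mathbf EX_t^2=v(t)$. Moreover, the $\mathbf P$-law of $\tau_{t,Y_t}b$ has a density $\varphi_t$ with respect to $\mathbb P$, and*
$$\int_0^t\mathbb E\big[b_0(0)\varphi_u^2\big]du\le\int_0^t\mathbb E\big[b_0(0)\varphi_u\big]du=\tfrac12v(t).\tag{2.2}$$

Brownian limits pass from the dual walk to $X$ through:

**Lemma 2.2.** *Fix $b$, $\sigma>0$ and $N_n\to\infty$. Suppose that for each rational $t>0$ there are $t_n\to t$, and then for each rational $y\neq0$ there are integers $y_n$, such that $u\mapsto\hat Y^{nt_n,y_n}_{nu}/N_n$ converges in law to $y+\sigma B$. Then $X_{n\cdot}/N_n$ converges in law to $\sigma B$ under $P_b$.*

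### 2.3 Statements to be proved

Below, $c$ and $C$ denote positive constants that may depend on the laws of the ON- and OFF-times.

**Proposition 2.3.** *Under Assumption 1.1:*

1. *$v(t)\ge ct/m(t)^2$ for large $t$.*
2. *If $m(\infty)=\infty$, then $v(t)=o(t)$.*
3. *For $h\le t$, the expected time in $[0,t]$ that $Y$ spends outside OFF-periods longer than $h$ is at most $h+C(1+v(t))+Cm(h)\sqrt{t\,v(t)}$.*

**Proposition 2.4.** *Suppose that (1.1) holds and that $m$ is unbounded and slowly varying. Set $R(t):=\frac4\pi m(t)^2$ and $K(t):=t/R(t)$. Then $A_t/K(t)\to1$ in $L^1(\mathbf P)$.*

For the last claim, put $\Psi(y):=y^2/2$ and $U_t^*:=\mathsf T_{0,t}\Psi-\Psi$.

**Proposition 2.5.** *Let $U_t(y)$, for $t\ge0$ and $y\in\mathbb R$, be a random field such that:*

- *(a) $0\le U\le U^*$, and the law of $(\Pi,U)$ is invariant under spatial shifts;*
- *(b) $U_t$ is non-decreasing in $t$, and $U_t+\Psi$ is convex;*
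- *(c) $E(U_t\mid\Pi)$ depends only on the part of $\Pi$ before time $t$;*
- *(d) for a.e. $t$, the measure $(U_t+\Psi)''$ is a.s. carried by the slits present at time $t$.*

*Then $U_t=U_t^*$ a.s., for each $t$.*

## 3. Proofs in the Brownian regimes

### 3.1 The dual random walk

*Proof of Lemma 2.1.* For $\Phi$ of polynomial growth, $f(t,y):=E_b\Phi(\hat Y^{t,y}_{t-s})$ is the unique polynomially bounded solution of
$$\partial_tf=b_t(y)\Delta f,\qquad f(s,\cdot)=\Phi.\tag{3.1}$$
By the forward equation for $X$, the left side of (2.1) solves (3.1) with $\Phi=1_{[x,\infty)}$. This proves (2.1). Averaging over $b$ shows that $X_t$ and $-Y_t$ have the same annealed law.

The function $g:=\Delta f$ solves $\partial_tg=\Delta(b_tg)$, which is the forward equation for $Y$. In particular, (3.1) preserves convexity. Take $s=0$ and $\Phi=\Psi$. Then $g_t(x)=\sum_yP_b(Y_t=x\mid Y_0=y)$, so $\varphi_t=g_t(0)\circ\tau_{-t,0}$ by shift invariance.

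The stationary field $U_t:=f(t,\cdot)-\Psi$ takes values in $[0,t]$ and obeys $\partial_tU=bg$ and $\Delta U=g-1$. Summation by parts gives
$$\tfrac12\tfrac{d}{dt}\mathbb E\big(U_t(1)-U_t(0)\big)^2=-\mathbb E\big[b_t(0)g_t(0)(g_t(0)-1)\big].$$
Integrating in time yields (2.2). ∎

*Proof of Lemma 2.2.* Write $X^n_t:=X_{nt}/N_n$. Let $s_n\le t_n$ with $s_n\to s$, and let $x_n\to x$. By (2.1), the law of $X^n_{t_n}$ given $X^n_{s_n}=x_n$ tends to that of $x+\sigma B_{t-s}$. The convergence is therefore uniform over the starting time and over starting points in compact sets. The Markov property then gives convergence of the finite-dimensional laws at the times $t_n$.

If $X^n$ leaves $[-L,L]$ before $t_n$, then $|X^n_{t_n}|\ge L-1$ with conditional probability at least $1/3$, for large $n$. So the supremum of $|X^n|$ on bounded intervals is tight.

Now let $\rho_n$ be bounded stopping times, let $\delta_n\downarrow0$, and fix a rational $\delta>0$. Among the times $t_n$ attached to $t\in\delta\mathbb N$, let $t'$ be the first one after $\rho_n+\delta/2$. Apply the strong Markov property at $\rho_n$ and at $\rho_n+\delta_n$. Both positions lie within $\delta^{1/4}$ of $X^n_{t'}$, with probability tending to one as $n\to\infty$ and then $\delta\downarrow0$. Aldous' criterion [1] gives tightness. The jumps vanish, so every limit is continuous and thus equals $\sigma B$. ∎

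### 3.2 Waiting times

An *initial condition* $\xi$ assigns to each edge its state and the time since its last flip. Let $\mathbf P^\xi$ be the joint law of $b$ and $Y$ started from $\xi$, so that $\mathbf P$ is a mixture of these laws. At a fixed time, or at a jump time of $Y$, the future seen from the walk has conditional law $\mathbf P^{\xi'}$ for some $\xi'$. We call this *restarting*.

Let $t_0:=0$, let $t_1<t_2<\dots$ be the jump times of $Y$, and put $\theta_k:=t_{k+1}-t_k$. Let $W_k$ be the time from $t_k$ until edge $Y_{t_k}$ is ON. After this wait, the walk needs an exponential amount of ON-time of mean $1/2$. The number of further OFF-periods it sits through has mean at most $(1-Ee^{-2T^{\rm ON}})^{-1}$. Hence
$$\theta_k-W_k\ \text{ has conditional mean at most }C\text{ given the past at time }t_k.\tag{3.2}$$

For $k\ge1$, let $a_k$ be the time since the walk last left $Y_{t_k}$, with $a_k:=\infty$ at a first visit. If $a_k<\infty$, let $r_k$ be the time for which the edge stayed ON after that departure. Let $\mathcal G_k$ be generated by $r_k$ and the path up to $t_k$. Finally, put $F_h(s):=F(s)-F(s+h)$, which is non-increasing because $F$ is convex.

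**Lemma 3.1.** *For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for all $\xi$ and $h$, on $\{a_k<\infty\}$,*
$$(1-\varepsilon)\int_0^{a_k}F_h-r_k-C_\varepsilon\le\mathbf E^\xi(W_k\wedge h\mid\mathcal G_k)\le(1+\varepsilon)\int_0^{a_k\wedge h}F+C_\varepsilon.$$
*Under $\mathbf P$, the upper bound also holds on $\{a_k=\infty\}$.*

*Proof.* An edge has no influence on the walk while the walk is elsewhere. At a first visit under $\mathbf P$ the edge is therefore in equilibrium, and the conditional mean is $\int_0^hF$.

At a return, put $a:=a_k-r_k$. If $a<0$, then $W_k=0$ and both bounds are trivial. Otherwise the conditional mean equals
$$\lambda^{-1}\int_{[0,a]}F_h(a-u)\,\mathsf U(du),$$
where $\mathsf U$ is the renewal measure of $T^{\rm OFF}+T^{\rm ON}$.

By Blackwell's theorem, lattice or not, there is $L$ such that every interval of length $L$ in $[0,\infty)$ has $\mathsf U$-mass between $(1-\varepsilon)\lambda L$ and $(1+\varepsilon)\lambda L$. Cut $[0,a]$ into such intervals and use that $F_h$ is monotone and at most $1$. The mean then lies between $(1-\varepsilon)\int_0^aF_h-L$ and $(1+\varepsilon)\int_0^aF_h+2L$. To conclude, use $\int_a^{a_k}F_h\le r_k$ and $\int_0^aF_h\le\int_0^{a\wedge h}F$. ∎

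Fix a time horizon $t$ and write $v:=v(t)$. All sums below run over $k\ge1$ with $t_k\le t$. Define
$$q(h):=\mathbf E\sum_k\big(W_k\wedge h+\theta_k-W_k\big),\qquad H(a):=\mathbf E\sum_k a\wedge a_k.$$
Since $\mathbf E(\theta_0\wedge t)=o(t)$, we have
$$q(t)\ge t-o(t).\tag{3.3}$$

**Lemma 3.2.** *For $a,h\le t$,*
$$q(h)\le C_\varepsilon v+(1+\varepsilon)\,\mathbb EH(W\wedge h),\qquad H(a)\le4\sqrt{av\,(a+q(a)\wedge t)}.\tag{3.4}$$
*Consequently,*
$$q(h)\le Cv+Cm(h)\sqrt{v\,(h+q(h)\wedge t)}.\tag{3.5}$$

*Proof.* The first bound follows from (3.2), Lemma 3.1 and the identity $\int_0^aF=\mathbb E(W\wedge a)$.

Let $I_u:=[u,u+a]\cap[0,t]$, and let ${\rm osc}(I)$ be the maximum minus the minimum of $Y$ on $I$. The set of $u$ for which jump $k$ lies in $I_u$ and enters a site not yet seen during $I_u$ has measure $a\wedge a_k$. Thus
$$H(a)=\int\mathbf E\,{\rm osc}(I_u)\,du.\tag{3.6}$$
The set of $u$ for which $Y$ jumps in $I_u$ is $\bigcup_k[t_k-a,t_k]$. Hence
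$$\int\mathbf P(Y\text{ jumps in }I_u)\,du\le a+q(a)\wedge t.\tag{3.7}$$
Doob's inequality gives $\int\mathbf E\,{\rm osc}(I_u)^2du\le16av$. The second bound in (3.4) now follows by Cauchy–Schwarz, and the two bounds together give (3.5). ∎

For a bound in the other direction, let $p(s)$ be the infimum, over $\xi$ and $z=\pm1$, of the $\mathbf P^\xi$-probability that $Y$ avoids $z$ during $[0,s]$. Since $A_s\le s$, we have $p(s)\ge c(1+s)^{-1/2}$.

We *select* jumps in one of two ways. Either we select those after which the edge just left stays ON for at most a fixed time $L$, or, under (1.1), we select all jumps.

**Lemma 3.3.** *Under $\mathbf P$ or any $\mathbf P^\xi$, let $v$ and $v'$ be the expected numbers of all jumps and of selected jumps by time $t$. Then*
$$(1-\varepsilon)\,v'\int_0^\infty F_h(s)p(s)\,ds\le t+h+C'v+4\sqrt v\int_0^hF,\tag{3.8}$$
*where $C'$ does not depend on $t$, $h$ or $\xi$.*

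*Proof.* Consider the returns by time $t$ that end an absence begun by a selected jump. Exactly ${\rm osc}([0,t])$ absences are unfinished at time $t$, and this number has mean at most $4\sqrt v$. By restarting, the expected number of the returns considered that have $a_k>s$ is therefore at least $v'p(s)-4\sqrt v$.

Over these returns, the sum of $W_k\wedge h$ is at most $t+h$. The sum of the $r_k$ has mean at most a constant times $v$, by the selection rule or by (1.1). Now apply the lower bound in Lemma 3.1 and use $\int_0^\infty F_h=\int_0^hF$. ∎

*Proof of Proposition 2.3.* By (3.3) and (3.5), $t/2\le Cv+Cm(t)\sqrt{tv}$ for large $t$. This gives (1). The time in (3) has mean at most $h+C+q(h)$, where $h+C$ accounts for $k=0$. So (3) also follows from (3.5).

For (2), suppose that $v(t)\ge\delta t$ along a sequence $t\to\infty$. Let $\eta_L$ be the probability that an edge is ON throughout $[0,L]$. By (2.2) and Cauchy–Schwarz, the expected number of unselected jumps is at most $\sqrt{2vt\eta_L}$. For a large fixed $L$ we thus have $v'\ge v/2$.

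Divide (3.8) by $v$ and let $t\to\infty$ along the sequence. This bounds $\int_0^\infty F_h(s)(1+s)^{-1/2}ds$ uniformly in $h$. Letting $h\to\infty$ shows that $m(\infty)<\infty$. ∎

### 3.3 The clock at criticality

We have $m(t)-m(t/4)\ge\frac12\sqrt tF(t)=t\,m'(t)$. So $m$ is slowly varying if and only if $\sqrt tF(t)=o(m(t))$. In that case, also $\int_0^tF=2\int_0^t\sqrt s\,dm(s)=o(\sqrt t\,m(t))$.

*Proof of Proposition 2.4.* Let $V(t):=\sup_\xi\mathbf E^\xi A_t$, which is at most $t$. Restarting gives
$$\mathbf E^\xi A_t^2=2\,\mathbf E^\xi\int_0^t(A_t-A_u)\,dA_u\le2V(t)^2.$$
Split $A_s$ into $j$ increments over equal time intervals and subtract their conditional means. This yields
$$\big\|(A_s-jV(s/j))_+\big\|_{L^2(\mathbf P^\xi)}\le\sqrt{2j}\,V(s/j).\tag{3.9}$$

**Step 1: return probabilities.** We claim that for each $\varepsilon>0$ there is $j$ such that
$$p(s)\ge(1-\varepsilon)\big(\pi jV(s/j)\big)^{-1/2},\qquad s\ge j.\tag{3.10}$$
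Put $D:=jV(s/j)$, which is at least $jV(1)$, and $z:=\lceil\delta\sqrt D\rceil$. With probability $1/z$, the walk reaches distance $z$ from the forbidden site before hitting it. Restart there.

The probability that $S$ avoids a given site at distance $z$ for time $(1+\delta)D$ tends, as $D\to\infty$, to $\delta\pi^{-1/2}(1+O(\delta))$. By (3.9), the probability that $A_s>(1+\delta)D$ is at most $2/(j\delta^2)$. Taking $\delta$ small and then $j$ large proves (3.10).

**Step 2: the clock is not too fast.** Put $\kappa(t):=\sqrt{t/V(t)}/m(t)$, and note that $\kappa(t)\ge1/m(t)$. Fix $s_0\ge1$ and suppose that $\kappa(s)\ge\underline\kappa$ for $s\in[s_0,t]$. By (3.10),
$$p(s)\ge(1-\varepsilon)\,\underline\kappa\,\frac{m(s/j)}{\sqrt{\pi s}},\qquad js_0\le s\le t.$$
Since $F_{\varepsilon t}\ge F-F(\varepsilon t)$, slow variation gives
$$\int_{js_0}^tF_{\varepsilon t}(s)\frac{m(s/j)}{\sqrt s}\,ds\ge(1-o(1))\,m(t)^2.$$
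Use (3.8) with $h=\varepsilon t$, with all jumps selected, and with $\xi$ such that $v$ approaches $2V(t)$. Dividing by $V(t)m(t)^2$, we get
$$(1+\varepsilon)\kappa(t)^2+o(1)\,\kappa(t)\ge\big((1-\varepsilon)^2-o(1)\big)\frac2{\sqrt\pi}\,\underline\kappa .\tag{3.11}$$
The $o(1)$ terms do not depend on $\underline\kappa$.

If $\inf_{t\ge1}\kappa(t)$ were zero, there would be times $t\to\infty$ with $\kappa(t)\to0$ and $\kappa(s)\ge\kappa(t)/2$ on $[1,t]$. This contradicts (3.11). Hence $\kappa_*:=\liminf\kappa(t)$ is positive.

Apply (3.11) again, with any $\underline\kappa<\kappa_*$ and large $s_0$. This gives $\kappa_*\ge2/\sqrt\pi$, that is, $V(t)\le(1+o(1))K(t)$. By (3.9) with large $j$,
$$\sup_\xi\mathbf E^\xi\big(A_t/K(t)-1\big)_+\to0.\tag{3.12}$$

**Step 3: a slow clock loses range.** Fix $\delta\in(0,1)$. We claim that there is $c_\delta\in(0,1)$ such that, as $a\to\infty$ and uniformly in $\xi$ and $u\le a$,
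$$\mathbf E^\xi{\rm osc}([0,u])\le\frac{2\sqrt a}{m(a)}\Big[1+o(1)-c_\delta\Big(1-\delta-\frac{\mathbf E^\xi A_u}{K(a)}\Big)\Big].\tag{3.13}$$

Write $K:=K(a)$ and let $O_s$ be the oscillation of $S$ on $[0,s]$. Then $EO_K\sim4\sqrt{K/\pi}=2\sqrt a/m(a)$. Given $b$, the variable $\rho:=A_u\wedge K$ is a stopping time for $S$. By (3.12) and Doob's inequality, $\mathbf E^\xi(O_{A_u}-O_\rho)=o(\sqrt K)$.

Choose $L$ with $P(O_K>L\sqrt K)\le\delta/2$. The event $\{\rho\le(1-\delta/2)K,\ O_\rho\le L\sqrt K\}$ has probability at least $1-\delta-\mathbf E^\xi A_u/K$. On this event, $S$ moves by $(L+1)\sqrt K$ during $[\rho,K]$ with conditional probability bounded away from zero. When it does, $O_K-O_\rho\ge\sqrt K$. This proves (3.13).

**Step 4: the clock is not too slow.** Return to the horizon $t$ and put $\Theta:=R(t)v/2$. By Proposition 2.3(1), $\Theta\ge ct$. For $x\in(0,1]$, define $h_x$ by $m(h_x)=x\,m(t)$. Then $h_x\to\infty$, and $h_x=o(t)$ if $x<1$. Set
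$$\beta:=\sup_{0<x\le1}\ \limsup_{t\to\infty}\frac{q(h_x)}{x^2\,\Theta}.$$
By (3.5), $\beta$ is finite. We will show that $\beta\le1$.

Fix a small $\gamma>0$. Since $q$ is monotone, $a+q(a)\le(\beta+o(1))R(a)v/2$ uniformly for $a\in[h_\gamma,h_{1-\gamma}]$. In (3.6), restart at the first jump in $I_u$ and apply (3.13). Then use (3.7) and the fact that the increments of $A$ over $I_u$ integrate in $u$ to $aA_t$. For the same range of $a$, this gives
$$H(a)\le(\beta'+o(1))\,\tfrac4\pi\sqrt a\,m(a)\,v,\qquad\beta':=\beta-c_\delta\big((1-\delta)\beta-1\big).$$

For the other $a\le t$, (3.4) gives $H(a)\le C\sqrt a\,m(t)v$. These values contribute at most $(2\gamma+o(1))m(t)$ to $\mathbb E\sqrt{W\wedge h_x}$. Moreover,
$$\mathbb E\big[\sqrt{W\wedge h}\;m(W\wedge h)\big]=\int_0^h\big(m(s)+\sqrt sF(s)\big)\,dm(s)=(\tfrac12+o(1))\,m(h)^2.$$
The first bound in (3.4) therefore yields
$$\limsup_{t\to\infty}q(h_x)/\Theta\le(1+\varepsilon)(\beta'x^2+C\gamma).$$
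Letting $\varepsilon,\gamma\downarrow0$ gives $\beta\le\beta'$, which means $(1-\delta)\beta\le1$. As $\delta$ was arbitrary, $\beta\le1$.

Finally, (3.3) gives $t\le(1+o(1))\Theta=(1+o(1))R(t)\mathbf EA_t$. Together with (3.12), this proves the proposition. ∎

### 3.4 Proofs of Theorems 1.2 and 1.3

*Proof of Theorem 1.2.* If $m(\infty)=\infty$, apply Lemma 2.1 and Proposition 2.3(2). Assume now that $m(\infty)<\infty$, so that $v(t)\ge ct$ for large $t$.

As in [4, 5], we first construct an invariant density for the process $\tau_{t,Y_t}b$. By (2.2), the averages $\bar\varphi_n:=n^{-1}\int_0^n\varphi_u\,du$ obey
$$\mathbb E[b_0(0)\bar\varphi_n^2]\le1,\qquad\mathbb E[b_0(0)\bar\varphi_n]\ge c.$$
Since they are bounded in $L^1$, Komlós' theorem [11] gives a subsequence whose Cesàro means converge a.s. to some $\varphi\in L^1$. By uniform integrability, $\mathbb E[b_0(0)\varphi]\ge c$. The Cesàro means are asymptotically invariant in $L^1$, so Fatou's lemma shows that the time evolution of $\varphi$ is at most $\varphi$. The evolution preserves mass, and hence $\varphi$ is invariant.

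Let $G$ be a set of environments that the process a.s. does not leave. We have $P_b(Y_t=0)>0$ for all $t$, and $P_b(Y_t=1)>0$ for large $t$. So $G$ is a.s. invariant under $\tau_{1,0}$, and then under $\tau_{0,1}$, and is therefore trivial. It follows that $\varphi>0$ a.s. and that the stationary process is ergodic.

By Birkhoff's theorem, $A_t/t\to\sigma^2/2:=\mathbb E[b_0(0)\varphi]/\mathbb E\varphi>0$ almost surely. Thus $Y$ obeys a Quenched Invariance Principle, and by time reversal so does $\hat Y^{0,0}$.

It remains to move the starting point. By Egorov's theorem, the convergence for $\hat Y^{0,0}$ is uniform over a set $G'$ of positive probability. By spatial ergodicity, almost surely
$$|x|^{-1}\,{\rm dist}\big(x,\{z\colon\tau_{0,z}b\in G'\}\big)\to0\qquad\text{as }|x|\to\infty.$$
This convergence is in turn uniform over sets $G_k$ with $\mathbb P(G_k)\to1$.

By the ergodic theorem for time shifts, for a.e. $b$ there is $k$ such that $\{u>0\colon\tau_{u,0}b\in G_k\}$ has a positive density. For each $t>0$, this set contains points $nt_n$ with $t_n\to t$. For $y\ne0$ we can then choose $y_n$ with $y_n/\sqrt n\to y$ and $\tau_{nt_n,y_n}b\in G'$. Lemma 2.2 completes the proof. ∎

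*Proof of Theorem 1.3.* Put $N_n:=\sqrt n/m(n)$. By Proposition 2.4, $2A_{nu}/N_n^2\to\pi u/2$ in probability, locally uniformly in $u$. Since $S$ is independent of $b$, the quenched law of $Y_{n\cdot}/N_n$ converges in probability to that of $\sqrt{\pi/2}\,B$.

By stationarity and time reversal, the corresponding statement holds for each $\hat Y^{nt,\lfloor yN_n\rfloor}$. Every subsequence has a further one along which this convergence is almost sure for all rational $t$ and $y$. Lemma 2.2 gives the first claim.

Next let $n_k:=16^k$, and let $E_k$ be the event that some edge in $(N_{n_{k-1}},N_{n_k}]$ is OFF throughout $[0,n_k]$. For large $k$ these events are independent, and
$$\mathbb P(E_k)\ge cN_{n_k}F(n_k)\ge\frac c3\Big(\frac{m(n_{k+1})}{m(n_k)}-1\Big).$$
The sum diverges because $m$ is unbounded, so infinitely many $E_k$ occur. On $E_k$, the rescaled walk surely stays at or below $1$ during $[0,1]$. This excludes almost sure convergence.

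For the converse, suppose that $m$ is not slowly varying. Then $\sqrt nF(n)\ge c\,m(n)$ along a sequence, on which Proposition 2.3(1) gives $\mathbf E(F(n)X_n)^2\ge c$.

The walk is confined between the nearest edges that are OFF throughout $[0,n]$. So $F(n)X_n$ has uniformly exponential tails, and tightness of $X_n/\gamma_n$ forces $\gamma_nF(n)\ge c$ along the sequence. The same confinement gives, for each small $\delta$ and large $n$ in the sequence,
$$\mathbf P\Big(\sup_{t\le n}|X_t|\le\delta\gamma_n\Big)\ge c\delta^2.$$
For Brownian motion this probability is at most $Ce^{-c/\delta^2}$, a contradiction. ∎

## 4. Random walk among slits

### 4.1 Passage to the limit

Assume the hypotheses of Theorem 1.5 and put $N:=1/F(n)$. Let $\Pi^n$ have a point $(x/N,u/n,\ell/n)$ for each OFF-period $[u,u+\ell)$ of each edge $x$. Karamata's theorem gives
$$\lambda nN\,P(T^{\rm OFF}>n\ell)\to\alpha\ell^{-1-\alpha},\qquad NF(nt)\to t^{-\alpha},\qquad\frac{Nm(nt)}{\sqrt n}\to\frac{t^{1/2-\alpha}}{1-2\alpha}.\tag{4.1}$$
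We say that slit configurations converge if, for each integer $L$, their slits of length at least $1/L$ that meet $[-L,L]^2$ converge.

**Lemma 4.1.** *$\Pi^n\to\Pi$ in law. Suppose that $\Xi_n$ is determined by the environment up to time $nt$ and that $(\Pi^n,\Xi_n)\to(\Pi,\Xi)$ in law. Then $\Xi$ and $\Pi$ are conditionally independent given the part of $\Pi$ before time $t$.*

*Proof.* The edges are independent. Each contributes one of the above slits with probability $O(1/N)$, and more than one with probability $O(N^{-2})$. The intensities converge by (4.1), so the Poisson limit theorem applies.

Now condition on the environment up to time $nt$. The edges remain independent. A slit of current age $a$ survives a further time $s$ with probability tending to $(1+s/a)^{-1-\alpha}$, locally uniformly in $a>0$. This is the corresponding probability for $\Pi$. Slits of age at most $\delta$ and length at least $1/L$ have expected number $O(\delta)$ in $[-L,L]$, so they can be neglected as $\delta\downarrow0$.

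For slits born after time $t$, fix a compact box of parameters $(x,u,\ell)$. The conditional probabilities that the individual edges contribute to this box are independent, and each is surely at most $C/N$. Their sum is therefore concentrated at its mean, which tends to the intensity of the box. The new slits thus converge, conditionally, to a Poisson process independent of the surviving ones.

Hence the conditional law of the future is asymptotically that of $\Pi$ given its own past, which proves the second claim. ∎

*Proof of Theorem 1.5 from Proposition 2.5.* For convex $\Phi$ of polynomial growth and $y\in\mathbb Z/N$, set
$$\mathsf T^n_{s,t}\Phi(y):=E_b\,\Phi\big(\hat Y^{nt,Ny}_{n(t-s)}/N\big),$$
and interpolate linearly in $y$. By (3.1), this function is convex in $y$, non-decreasing in $t$ and constant along the slits of $\Pi^n$. Couple the environments so that $\Pi^n\to\Pi$ a.s.

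**Step 1: upper bound.** The slits that cover $[s,t]$ bound these functions locally. By Helly's theorem, every subsequence has a further one that converges pointwise in $(t,y)$. The limit is admissible, and so
$$\limsup_n\mathsf T^n_{s,t}\Phi\le\mathsf T_{s,t}\Phi.\tag{4.2}$$

**Step 2: equality for the parabola.** Let $U^n_t:=\mathsf T^n_{0,t}\Psi-\Psi$. By convexity, $U_t^n(y)\le\zeta_-\zeta_+/2$, where $\zeta_\pm$ are the distances from $y$ to the nearest slits covering $[0,t]$. So all its moments are bounded in $n$.

Take a subsequential limit in law of $\Pi^n$ jointly with the $U_t^n(y)$, for rational $t$ and $y$. Extend the limit $U$ by continuity in $y$ and by left-continuity in $t$. Conditions (a) and (b) of Proposition 2.5 follow from the lattice properties and (4.2). Condition (c) follows from Lemma 4.1.

For (d), note that $(U^n_t+\Psi)''=N^{-1}\sum_xg_{nt}(x)\delta_{x/N}$, with $g$ as in the proof of Lemma 2.1. Consider the measure $(U^n_t+\Psi)''\,dt$ on a bounded region. Confinement gives $v(nt)=O(N^2)=o(n)$. By Proposition 2.3(3) and (4.1), the expected mass off the slits longer than $\varepsilon$ is at most $C\varepsilon^{1/2-\alpha}+o(1)$. These slits converge, so the bound passes to the limit by the portmanteau theorem. Letting $\varepsilon\downarrow0$ gives (d).

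Proposition 2.5 now shows that $EU^n_t(y)\to EU_t^*(y)$. With (4.2) and stationarity, it follows that $\mathsf T^n_{s,t}\Psi\to\mathsf T_{s,t}\Psi$ in probability for fixed $s<t$.

**Step 3: transition probabilities.** Put $\Phi_x(y):=(y-x)_+$. Since $\hat Y$ is a martingale,
$$\int(\mathsf T^n_{s,t}\Phi_x-\Phi_x)(y)\,dx=(\mathsf T^n_{s,t}\Psi-\Psi)(y).$$
The integrands are non-negative. For fixed $y$, their values and supports are a.s. bounded uniformly in $n$.

In the continuum, $\Psi+\int(\mathsf T_{s,t}\Phi_x-\Phi_x)\,dx$ is admissible, so it is at most $\mathsf T_{s,t}\Psi$. Step 2 and (4.2) therefore force $\mathsf T^n_{s,t}\Phi_x(y)-\mathsf T_{s,t}\Phi_x(y)\to0$ in $L^1(dx)$, in probability.

The functions $\mathsf T^n_{s,t}\Phi_x(y)$ are $1$-Lipschitz in $x$ and $y$, so the convergence is locally uniform. They are convex in $x$, so their $x$-derivatives converge almost everywhere. By (2.1), this is convergence of the transition probabilities to (1.2).

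**Step 4: paths.** Pass to a subsequence along which Step 3 holds a.s. for all times in a given countable dense set. Spread each lattice site uniformly over its interval of length $1/N$. Since the walk preserves counting measure, its transition operators become contractions of $L^1(\mathbb R)$. They converge on indicators of intervals, and hence strongly.

Let $f_1,\dots,f_k$ be bounded, continuous, non-negative and non-decreasing. By strong convergence and confinement, the functions
$$x\mapsto E_b^{0,\lfloor Nx\rfloor}\prod_if_i(X_{nt_i}/N)$$
converge locally in $L^1$ to the corresponding Markov expectation for the kernels (1.2). They are non-decreasing in $x$ by (2.1), so they converge at every continuity point of the limit.

The class of functions $f_i$ is separable, so the points at which some limit is discontinuous form a countable set. This set has a shift-invariant law and thus a.s. misses the origin. Hence the finite-dimensional laws from the origin converge. They are given by (1.2) for a.e. starting point, and so by stationarity for the origin as well.

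For tightness, note that a rectangle of width $\delta$ and duration $\eta$ is crossed in the time direction by a slit with probability $1-e^{-\delta\eta^{-\alpha}}$. Fix $L$ and $\delta$. By a union bound over a grid, there is a.s. an $\eta>0$ such that finitely many slits cross all such rectangles in $[-L,L]^2$. For large $n$, the same holds for $\Pi^n$ with $2\delta$ and $\eta/2$.

The walk cannot cross a slit, so its quenched laws are tight and have continuous limits. They therefore converge to a law $P_\Pi$ that does not depend on the subsequence.

**Step 5: properties of the limit.** Self-similarity follows from the regular variation of $F$, and stationarity of increments is inherited from $X$. Proposition 2.3(1), (4.1) and confinement give $0<EZ_1^2<\infty$.

With probability at least $(1-e^{-\delta})^2$, slits confine $Z$ to $[-\delta,\delta]$ during $[0,1]$. So $P_\Pi$ cannot be deterministic. If $Z$ were Gaussian, it would be a fractional Brownian motion. For that process the probability of such confinement is at most $Ce^{-c\delta^{-1/\alpha}}$ [13], which is too small. ∎

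### 4.2 Uniqueness of the limit

To prove Proposition 2.5, we first turn $\Pi$ into a reversible Markov process. This permits a variational argument in the spirit of Kipnis and Varadhan [10].

Let $\nu(d\mu):=\mu^{\alpha-1}d\mu/\Gamma(\alpha)$. Then
$$\int_0^\infty\mu^2e^{-\mu\ell}\,\nu(d\mu)=\alpha(1+\alpha)\ell^{-2-\alpha}.$$
So we can mark the slits, independently of $U$ given $\Pi$, in such a way that slits with mark $\mu$ are born at rate $\mu\,dx\,\nu(d\mu)$ and die at rate $\mu$. Let $\omega_t$ be the set of pairs $(x,\mu)$ present at time $t$. It is a stationary reversible Markov process whose one-time law is Poisson with intensity $dx\,\nu(d\mu)$.

Write $\mathsf P_h$ for its semigroup, and put $D_{x,\mu}f(\omega):=f(\omega+\delta_{(x,\mu)})-f(\omega)$. We will use Mecke's formula [12],
$$E\sum_{z\in\omega}G(z,\omega)=\int EG\big((x,\mu),\omega+\delta_{(x,\mu)}\big)\,dx\,\nu(d\mu).$$

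A *coordinate* is a function $\psi(\omega,y)$, non-decreasing in $y$, such that $\chi:=\psi-y$ is a shift-covariant field with $\chi(0)\in L^2$. Its *energy* is
$$\mathcal E(\psi):=E\chi(0)^2+\int\mu\,E\|D_{0,\mu}\psi\|^2_{L^2(\mathbb R)}\,\nu(d\mu).$$
On the $k$-th Wiener–Itô chaos, $\mathsf P_h$ multiplies the kernel by $e^{-h(\mu_1+\dots+\mu_k)}$; see [17] and [12, Chapter 18]. Consequently,
$$\mathcal E(\psi)=\lim_{h\downarrow0}h^{-1}E\big[\chi(0)\,(\chi-e^{-h}\mathsf P_h\chi)(0)\big]\in[0,\infty].\tag{4.3}$$

For $U$ obeying (a)–(c), define
$$u(\omega,y):=\int_0^\infty e^{-t}E\big(U_t(y)\,\big|\,\omega_t=\omega\big)\,dt,\qquad\psi:=y+\partial_yu,\qquad J_h:=u-e^{-h}\mathsf P_hu.$$
The field $U^*$ obeys (a)–(c) too, and we denote its versions of these objects by $u^*$, $\psi^*$ and $J_h^*$. We write $Eu$ for $Eu(\omega,0)$.

**Lemma 4.2.** *The function $\psi$ is a coordinate, and $\mathcal E(\psi)\le Eu$.*

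*Proof.* We have $U_t^*(0)\le\zeta_-\zeta_+/2$, where $\zeta_\pm$ are exponential with mean $t^\alpha$. So $u\in L^2$. Convexity of $u+\Psi$ shows that $\psi$ is non-decreasing and that $|\chi(0)|\le\frac12+u(-1)+u(0)+u(1)$.

By (c), the Markov property and reversibility, $\mathsf P_h$ maps $E(U_t\mid\omega_t=\cdot)$ to $E(U_t\mid\omega_{t+h}=\cdot)$. Since $U_t\le U_{t+h}$, it follows that $J_h\ge0$.

Let $\tilde\psi=y+\tilde\chi$ be any coordinate. Integration by parts over $(0,1]$ and stationarity give
$$E\big[\tilde\chi(0)\,(\chi-e^{-h}\mathsf P_h\chi)(0)\big]=(1-e^{-h})Eu-E\int_{(0,1]}J_h\,d\tilde\psi.\tag{4.4}$$
Take $\tilde\psi=\psi$, drop the last term and use (4.3). ∎

Call a coordinate $\tilde\psi$ *simple* if, for some constant $M$, the measure $d\tilde\psi$ is carried by the points of $\omega$ with marks at most $M$.

**Lemma 4.3.** *Every simple coordinate obeys $\mathcal E(\tilde\psi)\ge Eu^*$.*

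*Proof.* We may assume that $\mathcal E(\tilde\psi)<\infty$. By stationarity in time,
$$J_h^*(\omega,0)=\int_0^\infty e^{-t}E\big(\mathsf T_{-t,0}\Psi(0)-\mathsf T_{-t,-(h\wedge t)}\Psi(0)\,\big|\,\omega_0=\omega\big)\,dt.$$
Adding $(0,\mu)$ to $\omega$ adds a slit at position $0$ whose age is an independent exponential variable of rate $\mu$. If the age exceeds $h$, the difference above vanishes. Otherwise its second term is unchanged and its first can only decrease. Therefore
$$J_h^*(\omega+\delta_{(0,\mu)},0)\le\mu h\,J_h^*(\omega,0).$$

Let $j_\mu$ be the jump of $\tilde\psi(\omega+\delta_{(0,\mu)},\cdot)$ at $0$. By Mecke's formula, $\int Ej_\mu^2\,\nu(d\mu)\le E(\tilde\psi(1)-\tilde\psi(0))^2<\infty$, and
$$E\int_{(0,1]}J_h^*\,d\tilde\psi\le Mh\,\|J_h^*(0)\|_2\int_0^M\|j_\mu\|_2\,\nu(d\mu).$$
This is $o(h)$, because $\|J^*_h(0)\|_2\to0$ by strong continuity of $\mathsf P_h$.

Divide (4.4), written for $u^*$, by $h$. Cauchy–Schwarz, (4.3) and Lemma 4.2 then give
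$$Eu^*\le\mathcal E(\tilde\psi)^{1/2}\mathcal E(\psi^*)^{1/2}\le\mathcal E(\tilde\psi)^{1/2}(Eu^*)^{1/2}.\qquad∎$$

The next lemma is the heart of the argument. It shows that very short slits can be removed at a negligible cost in energy, and it uses $\alpha<1/2$.

**Lemma 4.4.** *Let $\psi$ be a coordinate of finite energy such that $d\psi$ is carried by the points of $\omega$. Then there are simple coordinates $\psi^M$ with $\limsup_{M\to\infty}\mathcal E(\psi^M)\le\mathcal E(\psi)$.*

*Proof.* Call a point *slow* if its mark is at most $M$. Let $\bar E$ denote conditional expectation given the slow points, and put $\bar\psi:=\bar E\psi$. By Jensen's inequality, $\mathcal E(\bar\psi)\le\mathcal E(\psi)$. Since the energy is finite,
$$\varepsilon_M:=\int_M^\infty\mu\,E\|D_{0,\mu}\psi\|^2_{L^2(\mathbb R)}\,\nu(d\mu)\to0.$$

By the hypothesis and Mecke's formula, $d\bar\psi=\gamma(x)\,dx$ away from the slow points, where
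$$\gamma(x)=\int_M^\infty\bar E\big[\text{jump of }\psi(\omega+\delta_{(x,\mu)},\cdot)\text{ at }x\big]\,\nu(d\mu).$$
Note that $E\gamma(0)\le1$. Let $d(x)$ be the distance from $x$ to the nearest slow point, and set $w(x):=1\wedge M^\alpha d(x)$.

**Step 1: a weighted bound on $\gamma$.** We claim that
$$E\big[w(0)\gamma(0)^2\big]\le C\varepsilon_MM^{2\alpha-1}.\tag{4.5}$$
The jump of a monotone function at $x$ is at most the difference of its averages over $(x,x+r)$ and $(x-r,x)$. Hence, for $0<r\le d(x)/2$, the integrand in the formula for $\gamma(x)$ is at most
$$\int_{x-r}^{x+r}\gamma(z)\,dz+\sqrt{2/r}\;\bar E\|D_{x,\mu}\psi\|_{L^2(\mathbb R)}.$$

Choose $r:=r_\mu\wedge\frac12d(x)$, where $r_\mu:=c_0M^{1/2-\alpha}\mu^{-1/2}$ and $c_0\le1$. Then $r\ge\frac12r_\mu w(x)$, and $w(x)\le2w(z)$ whenever $|z-x|\le r$. So $\tilde\gamma:=\sqrt w\,\gamma$ obeys $\tilde\gamma\le k*\tilde\gamma+f$, where
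$$k:=\sqrt2\int_M^\infty1_{[-r_\mu,r_\mu]}\,\nu(d\mu),\qquad f(x):=2\int_M^\infty r_\mu^{-1/2}\,\bar E\|D_{x,\mu}\psi\|_{L^2(\mathbb R)}\,\nu(d\mu).$$

Because $\alpha<1/2$, we have $\|k\|_1=Cc_0$ independently of $M$. Fix $c_0$ so that $\|k\|_1\le1/2$. Since $E\tilde\gamma(0)\le1$, iterating the inequality gives $\tilde\gamma\le\sum_{i\ge0}k^{*i}*f$. By Cauchy–Schwarz,
$$Ef(0)^2\le4\varepsilon_M\int_M^\infty\frac{\nu(d\mu)}{\mu r_\mu}=C\varepsilon_MM^{2\alpha-1}.$$
Stationarity and Minkowski's inequality now give (4.5).

**Step 2: averaging over cells.** The points with marks at most $2M$ cut the line into cells. Let $\mathsf A$ be the operator that averages a function over each cell, and put $\psi^M:=\mathsf A\bar\psi$. This is a simple coordinate. On a cell $(z_-,z_+)$, the Poincaré inequality for the Legendre operator reads
$$\int_{z_-}^{z_+}(\bar\psi-\psi^M)^2\le\frac12\int_{z_-}^{z_+}(z-z_-)(z_+-z)\,\gamma(z)^2\,dz.\tag{4.6}$$

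Let $I$ be the cell of the origin. Let $\Lambda\ge|I|$ be the length of the interval around the origin cut out by the points with marks in $(M,2M]$ alone. Then $\Lambda$ is independent of $(w,\gamma)$, and $E\Lambda^i\le C_iM^{-i\alpha}$. At $z=0$, the weight in (4.6) is at most
$$\Lambda\,(\Lambda\wedge d(0))\le\Lambda(\Lambda+M^{-\alpha})\,w(0).$$
Using stationarity and then (4.5), we obtain
$$E\big(\bar\psi(0)-\psi^M(0)\big)^2\le C\varepsilon_MM^{-1},\qquad E\int_I(\bar\psi-\psi^M)^2\le C\varepsilon_MM^{-1-\alpha}.\tag{4.7}$$

**Step 3: the energy of $\psi^M$.** For $\mu>2M$ we have $D_{0,\mu}\psi^M=0$. For $\mu\le2M$, let $\mathsf A^+$ be the averaging operator with an extra cut at the origin. Then
$$D_{0,\mu}\psi^M=\mathsf A^+D_{0,\mu}\bar\psi+\mathsf A^+\big[1_I(\bar\psi-\psi^M)\big].$$
The operator $\mathsf A^+$ is a contraction of $L^2(\mathbb R)$, and $\int_0^{2M}\mu\,\nu(d\mu)=CM^{1+\alpha}$. So (4.7) yields
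$$\mathcal E(\psi^M)^{1/2}\le\mathcal E(\bar\psi)^{1/2}+C\sqrt{\varepsilon_M},$$
which proves the lemma. ∎

*Proof of Proposition 2.5.* By (d), the measure $d\psi$ is carried by the points of $\omega$. Lemmas 4.3, 4.4 and 4.2, in this order, give
$$Eu^*\le\limsup_M\mathcal E(\psi^M)\le\mathcal E(\psi)\le Eu.$$
Since $U\le U^*$, it follows that $EU_t(0)=EU_t^*(0)$ for a.e. $t$. The left side is monotone in $t$, and the right side equals $t^{2\alpha}EU_1^*(0)$ by scaling. So equality holds for every $t$, and hence $U_t=U_t^*$ almost surely. ∎
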